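\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\e}{\varepsilon}
\newcommand{\s}[1]{\langle #1\rangle}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\title{The Schur multiplier of symplectic groups over finite and local rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Schur multiplier of $Sp(2g,R)$, $g\geq 3$, by generators and relations for every commutative local ring $R$, hence for every finite commutative ring. We evaluate it for all finite quotients of rings of integers, and show that over $\F_2[(\Z/2\Z)^n]$ its rank is exponentially larger than that of $K_2$.
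\end{abstract}

\maketitle

\section{Introduction and statements}

Rings are commutative with unit, and homology has integer coefficients. Funar and Pitsch \cite{FP1} proved that $H_2(Sp(2g,\Z/D\Z))=\Z/2\Z$ when $4\mid D$ and $g\geq4$, the case left open by Stein \cite{St}. Benson, Campagnolo, Ranicki and Rovi \cite{BCRR} found another proof and treated small genus. For $g=3$ the group is $(\Z/2\Z)^2$, which corrects the statement in \cite{FP1}; see \cite[\S1]{FP2}. Our aim is to replace $\Z/D\Z$ by an arbitrary finite ring. Such a ring is a product of local rings, and $Sp(2g,R)$ is perfect for $R$ local and $g\geq3$. By the K\"unneth formula it is therefore enough to treat local rings.

For a local ring $R$, let $\cS(R)$ be the abelian group with one generator $\s{a,b}$ for each pair $a,b\in R$ such that $1-ab$ is a unit, and with the relations below. We write $\delta(a,b)=\s{a,b}-\s{b,a}$, and impose a relation whenever its terms are defined.
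\begin{align}
\s{a,b+c}&=\s{a,b}+\s{a/u,c}-\s{1/u,ac},\qquad u=1-ab,\tag{S1}\\
\s{a,2b-ab^2}&=\delta(a,b),\tag{S2}\\
\s{ac^2,b}-\s{a,bc^2}&=\delta(c,abc),\tag{S3}\\
\delta(a,bc)&=\delta(ab,c)+\delta(ac,b).\tag{S4}
\end{align}

\begin{theorem}\label{main}
Let $R$ be any local ring, with residue field $k$, and let $g\geq3$. Then
\[
H_2(Sp(2g,R))\cong\begin{cases}\cS(R)\oplus\Z/2\Z&\text{if $g=3$ and $k=\F_2$,}\\ \cS(R)&\text{otherwise.}\end{cases}
\]
\end{theorem}

For finite $R$ this presentation is finite. In the following cases it can be evaluated in closed form.

\begin{theorem}\label{closed}
Let $R$ be a finite ring and $g\geq3$. Put $s=0$ if $g\geq4$, and let $s$ be the number of ideals of index two in $R$ if $g=3$.
\begin{enumerate}
\item If each local factor of $R$ has odd order or a principal maximal ideal, then $H_2(Sp(2g,R))\cong K_2(R)\oplus(\Z/2\Z)^s$. In particular, if $R$ is the quotient of the ring of integers of a number field by $\prod\p^{m_\p}$, then
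\[
H_2(Sp(2g,R))\cong(\Z/2\Z)^s\oplus\bigoplus_\p\Z/p^{t_\p}\Z,\qquad
t_\p=\min\Bigl(r_\p,\max\Bigl(0,\Bigl\lfloor\frac{m_\p}{e_\p}-\frac1{p-1}\Bigr\rfloor\Bigr)\Bigr).
\]
Here $p$ is the prime below $\p$, $e_\p$ is the ramification index, and $p^{r_\p}$ is the number of $p$-power roots of unity in the completion at $\p$.
\item If $R=\F_2[(\Z/2\Z)^n]$, then $H_2(Sp(2g,R))$ is an elementary abelian $2$-group of rank $(2^n-1)(2^{n-1}-1)+s$.
\end{enumerate}
\end{theorem}

For the field $\mathbb Q$, part (1) returns the results of \cite{St,FP1,BCRR} for $g\geq3$. In part (2), $K_2(R)$ has rank only $(2^n-1)(n-1)$ by \cite{Mag}. So the agreement between the symplectic and the linear multiplier, which holds over $\Z/D\Z$ for $g\geq 4$, fails for every $n\geq3$.

Theorem \ref{main} is the symplectic counterpart of the presentation of $K_2$ of a local ring by Dennis--Stein symbols \cite{KMS}. Presentations of the symplectic multiplier were known for fields \cite{Mat} and for rings with many units \cite{Ka2}. For local rings with infinite residue field it is the Milnor--Witt group $K_2^{MW}(R)$; see \cite{SS}. For finite local rings, Mirzaii and Rojas Vega \cite{MR} proved that $H_2(SL(2,R))=K_2(R)$ when $|k|$ is odd and different from $3,5,9$. For quotients of $S$-integers, \cite{FP2} gives uniform bounds. To our knowledge no description valid for all local rings, or for all finite rings of even order, was available. The difficulty lies in small residue fields of characteristic two. We do not treat $g\leq2$.

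The proof lifts $R$ to a localized polynomial ring over $\Z$. There we show that an element of $\cS$ is determined by its images in $K_2$ and in the Witt group. The second invariant is the Maslov index, which we construct from Sturm forms following Barge and Lannes \cite{BL}. Their version of Sharpe's exact sequence was applied to $\Z/4\Z$ in \cite{FP2}. We also use the presentation of the Grothendieck--Witt group for $k\neq\F_2$ due to Rogers and Schlichting \cite{RS}. For $k=\F_2$ a presentation was found by Nicolas \cite{Ni}; in that case we give a direct argument suited to our symbols.

\section{Preliminaries}

From now on $R$ is local, with maximal ideal $\m$ and residue field $k$.

\subsection{Dennis--Stein symbols}
We use the following facts (\cite{KMS}, \cite{Ka1}, \cite[III.5]{We}). For each $n\geq3$, $K_2(R)$ is the kernel of $St(n,R)\to SL(n,R)$. It is presented by the symbols $d(a,b)$, $1-ab\in R^*$, and the relations
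\[
d(a,b)=-d(b,a),\quad d(a,b)+d(a,c)=d(a,b+c-abc),\quad d(a,bc)=d(ab,c)+d(ac,b).
\]
If $a$ is a unit, $d(a,b)$ is the Steinberg symbol $\{a,1-ab\}$, and Steinberg symbols generate $K_2(R)$. For a proper ideal $I$, the kernel of $K_2(R)\to K_2(R/I)$ is generated by the $d(a,b)$ with $a\in I$.

Call a local ring \emph{generic} if it is the localization at a prime ideal of a polynomial ring over $\Z$, in any set of variables. Every local ring is a quotient of a generic one. A natural identity in three elements $a,b,c$ need only be checked in the rings $\Z[a,b,c]_\p$.

\begin{lemma}\label{torsion}
Let $P$ be a generic ring or the ring of integers of a $p$-adic field, and let $\K$ be its fraction field. Then $K_2(P)\to K_2(\K)$ is injective, and the elements of $K_2(P)$ killed by $2$ are generated by the $d(a,b)$ with $ab=2$.
\end{lemma}

\begin{proof}
Injectivity is known for discrete valuation rings \cite{DS}, and for local rings of smooth schemes over a field \cite{Qu} or over a discrete valuation ring (\cite{GL} combined with \cite{DS}). It passes to filtered colimits, which covers infinitely many variables.

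Let $z\in K_2(P)$ satisfy $2z=0$. By Suslin's theorem on torsion in $K_2$ of fields \cite{Su}, $z=\{f,-1\}$ for some $f\in\K^*$. The ring $P$ is factorial, and the tame symbols of $z$ are trivial. So $f$ has even valuation at each prime element not dividing $2$. Up to a square, $f$ is then a product of divisors $a$ of $2$ in $P$, units included. For these, $\{a,-1\}=d(a,2/a)$.
\end{proof}

\subsection{First properties of $\cS(R)$}

\begin{lemma}\label{first}
In $\cS(R)$ we have $\s{a,0}=\s{0,b}=\s{1,b}=0$, and $\delta(a,b)=0$ if $ab=2$. There are homomorphisms
\[
H:K_2(R)\to\cS(R),\quad d(a,b)\mapsto\delta(a,b),\qquad F:\cS(R)\to K_2(R),\quad \s{a,b}\mapsto d(a,b),
\]
and $FH$ is multiplication by $2$.
\end{lemma}

\begin{proof}
By (S2), $\s{0,0}=0$. By (S3) with $c=0$, $\s{0,b}=\s{a,0}$ for all $a,b$. By (S1) with $a=1$, $\s{1,b}=\s{1,0}$. If $ab=2$, then (S2) gives $\delta(a,b)=\s{a,0}=0$.

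The first and third Dennis--Stein relations clearly hold for $\delta$. For the second, put $u=1-ab$, $b_1=2b-ab^2$ and $c_1=2c-ac^2$. By (S2) and (S1),
\[
\delta(a,b+c-abc)=\s{a,b_1+u^2c_1}=\s{a,b_1}+\s{a/u^2,u^2c_1}-\s{1/u^2,au^2c_1}.
\]
By (S3), the last two symbols equal $\s{a,c_1}-\delta(u,ac_1/u)$ and $\s{1,ac_1}-\delta(u,ac_1/u)$. So the right side is $\s{a,b_1}+\s{a,c_1}=\delta(a,b)+\delta(a,c)$, and $H$ exists.

By Lemma \ref{torsion}, the existence of $F$ can be checked in $K_2(\mathbb Q(a,b,c))$. There $d(a,b)=\{a,1-ab\}$ and $d(a,b)-d(b,a)=2\{a,1-ab\}$. Relations (S1)--(S3) follow from bilinearity, and (S4) from $\{abc,1-abc\}=0$.
\end{proof}

We shall meet several functions $\beta(a,b)$, defined for $1-ab\in R^*$ and with values in an abelian group, such that, with $u=1-ab$,
\begin{gather}
\beta(a,b+c)=\beta(a,b)+\beta(a/u,c),\tag{B1}\\
\beta(a,b)=\beta(b,a),\tag{B2}\\
\beta(ac^2,b)=\beta(a,bc^2),\tag{B3}\\
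\beta(a,2b-ab^2)=\beta(1,1-u^2).\tag{B4}
\end{gather}

\begin{lemma}\label{BS}
For such a function, the elements $\beta(a,b)-\beta(1,ab)$ satisfy {\rm(S1)--(S4)}, with $\delta=0$.
\end{lemma}

\begin{proof}
For (S1), subtract from (B1) its special case $\beta(1,ab+ac)=\beta(1,ab)+\beta(1/u,ac)$. The other relations are immediate.
\end{proof}

\subsection{Symplectic Steinberg groups}
Let $g\geq3$. Write $St(C_g,R)$ for the Steinberg group with generators $x_\alpha(a)$, where $\alpha=\pm\e_i\pm\e_j$ or $\pm2\e_i$. It is perfect and maps onto $Sp(2g,R)$, with kernel $K_2(C_g,R)$. Put $\lambda=2\e_1$. We rely on two theorems.
\begin{itemize}
\item (Stein \cite[Thm.~2.13]{St}.) The group $K_2(C_g,R)$ is central, and is generated by the Steinberg symbols $h_\lambda(uv)h_\lambda(u)^{-1}h_\lambda(v)^{-1}$ with $u,v\in R^*$.
\item (van der Kallen and Stein \cite{KS}; see also \cite{Vo}.) For local $R$, the group $H_2(St(C_g,R))$ vanishes unless $g=3$ and $k=\F_2$, in which case it has order two.
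\end{itemize}

For $u=1-ab\in R^*$ put
\[
\tau_\alpha(a,b)=x_{-\alpha}(-b/u)\,x_\alpha(-a)\,x_{-\alpha}(b)\,x_\alpha(a/u),\qquad
\s{a,b}_\alpha=\tau_\alpha(a,b)\,h_\alpha(u)^{-1}.
\]
The usual element $h_\alpha(u)$ equals $\tau_\alpha(1,1-u)$, and $\s{a,b}_\alpha$ lies in $K_2(C_g,R)$. In the linear Steinberg group the same formula defines $d(a,b)$. Rewriting $x_\alpha(-a)x_{-\alpha}(b)x_{-\alpha}(c)$ in two ways gives $\tau_\alpha(a,b+c)=\tau_\alpha(a,b)\tau_\alpha(a/u,c)$. In particular
\begin{equation}\label{hmult}
h_\alpha(uv)=\s{1/u,u(1-v)}_\alpha\,h_\alpha(u)h_\alpha(v).
\end{equation}
If conjugation by $t$ sends $x_{\pm\alpha}(a)$ to $x_{\pm\alpha}(w^{\pm1}a)$, it sends $\tau_\alpha(a,b)$ to $\tau_\alpha(wa,b/w)$. Hence
\begin{equation}\label{hcomm}
[t,h_\alpha(v)]=\s{w,(1-v)/w}_\alpha.
\end{equation}

The standard embeddings $SL(g)\to Sp(2g)\to SL(2g)$ lift to the Steinberg groups. They induce maps
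\[
K_2(R)\xrightarrow{\ H\ }K_2(C_g,R)\xrightarrow{\ F\ }K_2(R),\qquad Hd(a,b)=\s{a,b}_{\e_i-\e_j},\quad F\s{a,b}_\lambda=d(a,b).
\]
Here too $FH=2$, because $FH\{u,v\}=\{u,v\}+\{u^{-1},v^{-1}\}$.

The next lemma is essentially in \cite{St}. We prove it in the form we need, taking $\lambda$ and the $\e_{i+1}-\e_i$ as simple roots.

\begin{lemma}\label{kernel}
For a proper ideal $I$, the kernel of $K_2(C_g,R)\to K_2(C_g,R/I)$ is generated by the $\s{a,b}_\alpha$ with $\alpha$ simple and $a$ or $b$ in $I$.
\end{lemma}

\begin{proof}
Let $Z$ be the group these symbols generate. By \eqref{hmult} and \eqref{hcomm}, $T=Z\prod_{\alpha\text{ simple}}h_\alpha(1+I)$ is a group. Let $U^+$ and $U^-$ be generated by the $x_\gamma(I)$ with $\gamma$ positive and negative respectively. Put $\Omega=U^-TU^+$.

Let $\alpha$ be simple. Write $U^+=x_\alpha(I)V^+$ and $U^-=V^-x_{-\alpha}(I)$, where $V^\pm$ involve only the other roots. Both $V^+$ and $V^-$ are normalized by $x_\alpha(R)$ and $x_{-\alpha}(R)$. So is the set $x_{-\alpha}(I)Tx_\alpha(I)$. This follows from the identity
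\[
x_\alpha(-a)x_{-\alpha}(b)=x_{-\alpha}(b/u)\,\tau_\alpha(a,b)\,x_\alpha(-a/u)
\]
with $a$ or $b$ in $I$, since $u\in1+I$ and $T$ scales root elements by factors in $1+I$.

Thus $\Omega$ is invariant under conjugation. It is also stable under left multiplication by $U^-$. Hence it contains the normal closure of $U^-$, which is the kernel of $St(C_g,R)\to St(C_g,R/I)$. By uniqueness of the Gauss decomposition, an element of $\Omega$ with trivial image in $Sp(2g,R)$ lies in $Z$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{closed}}

\subsection{Reducing the proof to $K_2(C_g,R)$}

\begin{proposition}\label{theta}
For $g\geq3$, the assignment $\s{a,b}\mapsto\s{a,b}_\lambda$ defines an isomorphism $\theta:\cS(R)\to K_2(C_g,R)$.
\end{proposition}

This implies Theorem \ref{main}. Indeed, $St(C_g,R)$ is a perfect central extension of $Sp(2g,R)$, so there is an exact sequence
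\[
0\to H_2(St(C_g,R))\to H_2(Sp(2g,R))\to K_2(C_g,R)\to0.
\]
It remains to split it when $g=3$ and $k=\F_2$. Let $M$ be the kernel of $St(C_3,R)\to St(C_3,\F_2)=Sp(6,\F_2)$. It is normally generated by the $x_\alpha(\m)$, and the commutator relations give $M=[St(C_3,R),M]$. By the five-term sequence, $H_2(St(C_3,R))=\Z/2\Z$ maps onto $H_2(Sp(6,\F_2))$, which is $\Z/2\Z$ by \cite{Stb}. So reduction modulo $\m$ splits the sequence.

\subsection{The relations hold in the Steinberg group}
For symmetric $g\times g$ matrices $A,B$, let $X(A)$ and $Y(B)$ be the products of root elements which lift $\mat1{-A}01$ and $\mat10B1$. Let $\widetilde L\subset St(C_g,R)$ be the preimage of the Levi subgroup $GL(g,R)$. It acts on the $X(A)$ and the $Y(B)$ as the underlying matrices do. When $1-AB$ is invertible, put
\[
A^B=(1-AB)^{-1}A,\qquad B^A=(1-BA)^{-1}B,
\]
and define $\tau(A,B)\in\widetilde L$ by
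\begin{equation}\label{XY}
X(A)Y(B)=Y(B^A)\,\tau(A,B)\,X(A^B).
\end{equation}
We write $e_i$ for the basis vectors, $e_{ij}$ for the matrix units, and $A(v)=v^\top Av$. Note that $\tau(ae_{11},be_{11})=\tau_\lambda(a,b)$.

Let $N\lhd\widetilde L$ be the image of $St(g,R)$. Then $N\cap K_2(C_g,R)=H(K_2(R))$ and $\widetilde L=K_2(C_g,R)\,N\,h_\lambda(R^*)$. The quotient $\widetilde L/N$ is abelian. Indeed, $h_{2\e_2}(v)$ commutes with $h_\lambda(u)$, and differs from $h_\lambda(v)$ by an element of $K_2(C_g,R)N$. Denote by $\bar\tau(A,B)$ and $\bar\tau(a,b)$ the classes of $\tau(A,B)$ and $\tau_\lambda(a,b)$ in $\widetilde L/N$.

\begin{lemma}\label{tauB}
The function $\bar\tau(a,b)$ satisfies {\rm(B1)--(B4)}.
\end{lemma}

\begin{proof}
Applying \eqref{XY} twice gives
\begin{equation}\label{add}
\bar\tau(A,B+B')=\bar\tau(A,B)+\bar\tau(A^B,B'),\qquad
\bar\tau(A+A',B)=\bar\tau(A,B)+\bar\tau(A',B^A).
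\end{equation}
This includes (B1). Conjugation in $\widetilde L$ shows that $\bar\tau$ is invariant under the action of $GL(g,R)$ on pairs $(A,B)$.

Suppose $A=ae_{11}$ and $B_{11}=0$. Then $A^B=A$ and $(B^A)_{11}=0$. The root $\lambda$ and the roots $-\e_i-\e_j\neq-\lambda$ lie in a common positive system. So $\tau(A,B)$ lies in the unipotent group of that system, which embeds in $Sp(2g,R)$. It is therefore a product of elements $x_{\e_1-\e_j}(\cdot)$, and $\bar\tau(A,B)=0$. The same holds with the roles of $A$ and $B$ exchanged. Using \eqref{add} and invariance we obtain, for unimodular $v$,
\begin{equation}\label{rankone}
\bar\tau(avv^\top,B)=\bar\tau(a,B(v)),\qquad\bar\tau(A,bvv^\top)=\bar\tau(A(v),b).
\end{equation}

For (B3), compute $\bar\tau(ae_{11},bvv^\top)$ with $v=ce_1+e_2$ by each of these two formulas.

Put $J=e_{12}+e_{21}$. Since $J^{ae_{11}}=J+ae_{22}$, we get $\bar\tau(ae_{11}+be_{22},J)=\bar\tau(b,a)$. Taking the two summands in the other order gives $\bar\tau(a,b)$. This proves (B2).

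For (B4), let $v=e_1+e_2$ and expand $\bar\tau(aJ,bJ)$ along $bJ=-be_{11}+bvv^\top-be_{22}$. The first term contributes $0$, and replaces $aJ$ by $aJ-a^2be_{22}$. The second then contributes $\bar\tau(2a-a^2b,b)$. The third contributes $0$, because $(aJ)^{bJ+be_{22}}$ has zero $(2,2)$ entry. Thus
\[
\bar\tau(aJ,bJ)=\bar\tau(2a-a^2b,b).
\]
On the other hand $\tau(aJ,bJ)=\s{a,b}_\gamma h_\gamma(u)$, with $\gamma=\e_1+\e_2$ and $u=1-ab$. Conjugation by a Weyl element shows that the central element $\s{a,b}_\gamma$ lies in $N$. So $\bar\tau(2a-a^2b,b)$ depends only on $u$. Taking $(a,b)=(1-u,1)$ shows that it equals $\bar\tau(1-u^2,1)$. With (B2), this is (B4).
\end{proof}

\begin{lemma}\label{onto}
The homomorphism $\theta$ is well defined and surjective. Moreover $\theta H=H$ and $F\theta=F$.
\end{lemma}

\begin{proof}
We must check (S1)--(S4) for the $\s{a,b}_\lambda$, and the identity $\s{a,b}_\lambda-\s{b,a}_\lambda=Hd(a,b)$. We may work over $P=\Z[a,b,c]_\p$. Let $\rho\in K_2(C_g,P)$ be the difference of the two sides of one of these identities.

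By Lemmas \ref{tauB} and \ref{BS}, $\rho$ lies in $N$, so $\rho=Hz$ for some $z\in K_2(P)$. By Lemma \ref{first}, $F\rho=0$, so $2z=0$. In $P$ the element $2$ is prime or a unit. Lemma \ref{torsion} then gives $z=\{w,-1\}$ with $w\in P^*$. By \eqref{hcomm},
\[
Hz=[h_\lambda(w),h_{\e_1-\e_2}(-1)].
\]
This commutator is trivial, since $h_{\e_1-\e_2}(-1)$ centralizes $x_{\pm\lambda}(P)$. So $\rho=0$.

Surjectivity follows from Stein's theorem and \eqref{hmult}.
\end{proof}

\subsection{The Maslov index}
Let $GW(R)$ be the Grothendieck group of nondegenerate symmetric bilinear forms over $R$. Write $\s u$ for the form of rank one with matrix $(u)$. The Witt group $W(R)$ is the quotient of $GW(R)$ by the multiples of the hyperbolic plane. Metabolic forms vanish in it. Let $Q(a,b)\in W(R)$ be the class of $\mat a11b$. The following construction is that of \cite{BL}, arranged so that we can read off its value on symbols.

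\begin{lemma}\label{maslov}
For $g\geq4$ there is a homomorphism $\mu:K_2(C_g,R)\to W(R)$ such that $\mu\s{a,b}_\lambda=Q(a,b)-Q(1,ab)$.
\end{lemma}

\begin{proof}
Consider words $\omega=(A_1,B_1)\cdots(A_n,B_n)$ whose letters are pairs of symmetric $g\times g$ matrices. Let $\pi(\omega)\in Sp(2g,R)$ be the image of $\prod X(A_i)Y(B_i)$. The map $\pi$ is onto. Form the symmetric block tridiagonal matrix in the variables $x_0,\xi_1,x_1,\dots,\xi_n,x_n,\xi_{n+1}\in R^g$ whose diagonal blocks are $0,A_1,B_1,\dots,A_n,B_n,0$ and whose adjacent blocks are $1,-1,1,\dots,-1,1$. Let $T(\omega)$ be its interior part, obtained by deleting $x_0$ and $\xi_{n+1}$.

The interior rows give the equations $x_{i-1}=x_i-A_i\xi_i$ and $\xi_i=\xi_{i+1}+B_ix_i$. These imply
\[
(x_0,\xi_1)=\pi(\omega)(x_n,\xi_{n+1}).
\]
Computing the kernel over $k$, we see that $T(\omega)$ is nondegenerate exactly when the upper left block of $\pi(\omega)$ is invertible. In that case the Schur complement of $T(\omega)$ is the map $(x_0,\xi_{n+1})\mapsto(\xi_1,x_n)$ determined by the displayed equation. Splitting off the block of a subword therefore gives:
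\begin{enumerate}
\item[(a)] if $\pi(\omega)=1$, then $T(\omega_1\omega\omega_2)\cong T(\omega)\perp T(\omega_1\omega_2)$;
\item[(b)] if $\pi(\omega)$ is block lower triangular, or if $\pi(\omega')$ is block upper triangular, then $T(\omega\omega')\cong T(\omega)\perp T(\omega')$.
\end{enumerate}
In (a), the Schur complement is the block which joins $\omega_1$ to $\omega_2$. In (b), the triangular factor has a Schur complement which vanishes on its only neighbouring variable.

Let $\widehat G$ be the quotient of the monoid $\{\text{words}\}\times W(R)$ by the relations $(\omega,0)=(\emptyset,[T(\omega)])$ for $\pi(\omega)=1$. By (a), the function $m(\omega,z)=[T(\omega)]+z$ is well defined on the elements of $\widehat G$ with invertible upper left block. So $\widehat G$ is a central extension of $Sp(2g,R)$ by $W(R)$, and $m$ is the identity on $W(R)$.

By (b), $m$ is a homomorphism on the preimage of each of the two block triangular subgroups. It vanishes on the one-letter words $\widehat X(A)=(A,0)$ and $\widehat Y(B)=(0,B)$, whose forms are metabolic. Hence $\widehat X$ and $\widehat Y$ are $GL(g,R)$-equivariant homomorphisms.

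For $g\geq4$, $St(C_g,R)$ is the universal central extension of $Sp(2g,R)$. Let $\psi:St(C_g,R)\to\widehat G$ be the canonical map. Then $\psi X$ and $\widehat X$ differ by a $GL(g,R)$-invariant additive map $f$ from symmetric matrices to $W(R)$. The value $f(avv^\top)$ is the same for all unimodular $v$. The identity
\[
(e_1+e_2+e_3)^{\otimes2}+\sum_{i\leq3}e_i^{\otimes2}=\sum_{i<j\leq3}(e_i+e_j)^{\otimes2}
\]
shows that this value is $0$. So $\psi X=\widehat X$, and likewise $\psi Y=\widehat Y$.

Now $\mu=m\psi$ is a homomorphism on $\widetilde L$. By \eqref{XY} and (b),
\[
\mu(\tau_\lambda(a,b))=m\bigl(\widehat X(ae_{11})\widehat Y(be_{11})\bigr).
\]
After splitting off hyperbolic planes, the right side is $Q(a,b)$. The formula follows because $h_\lambda(1-ab)=\tau_\lambda(1,ab)$.
\end{proof}

\subsection{Injectivity}
Composing with $\theta$ gives a natural homomorphism $\mu:\cS(R)\to W(R)$. It kills every $\delta(a,b)$, since $Q(a,b)=Q(b,a)$. Put $\bar\cS(R)=\cS(R)/H(K_2(R))$.

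\begin{lemma}\label{witt}
The induced map $\mu:\bar\cS(R)\to W(R)$ is injective.
\end{lemma}

We prove this in Section \ref{proofwitt}, and first draw the consequences.

\begin{lemma}\label{detect}
If $P$ is as in Lemma \ref{torsion}, then $(F,\mu):\cS(P)\to K_2(P)\times W(P)$ is injective.
\end{lemma}

\begin{proof}
If $\mu x=0$, then $x=Hz$ by Lemma \ref{witt}. If also $Fx=0$, then $2z=0$. By Lemma \ref{torsion}, $x$ is a combination of elements $\delta(a,b)$ with $ab=2$. These vanish by Lemma \ref{first}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{theta}]
Only injectivity remains. Since $\theta$ commutes with stabilization, we may assume $g\geq4$. Both $F$ and $\mu$ factor through $\theta$. So Lemma \ref{detect} shows that $\theta$ is bijective for generic rings.

In general write $R=P/I$ with $P$ generic. Let $x\in\cS(R)$ satisfy $\theta x=0$, and lift it to $\tilde x\in\cS(P)$. Then $\theta\tilde x$ lies in the kernel described in Lemma \ref{kernel}. As $\theta$ is injective over $P$, the element $\tilde x$ is a combination of symbols $\s{a,b}$ and $\delta(a,b)$ with $a$ or $b$ in $I$. These vanish in $\cS(R)$ by Lemma \ref{first}. So $x=0$.
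\end{proof}

\subsection{Proof of Lemma \ref{witt}}\label{proofwitt}
We construct a left inverse to $\mu$ in three steps.

\medskip\noindent\emph{Step 1: an extension of the group of square classes.}
In $\bar\cS=\bar\cS(R)$ the symbols are symmetric, and the right sides of (S2) and (S3) vanish. For units $s,t$ put $\kappa(s,t)=\s{s,(1-t)/s}$. Then $\kappa(1,t)=\kappa(s,t^2)=0$ and $\kappa(sw^2,t)=\kappa(s,t)$. Relation (S1) for the triple $(s,(1-t)/s,t(1-w)/s)$ reads
\[
\kappa(s,tw)+\kappa(t,w)=\kappa(s,t)+\kappa(st,w).
\]
Taking $t$ to be a square shows that $\kappa$ depends only on the square class of its second argument as well. So $\kappa$ is a normalized $2$-cocycle on $R^*/R^{*2}$.

The $\kappa(s,t)$ generate $\bar\cS$. Indeed, every symbol with a unit entry has this form. If $a,b\in\m$, then (S1) applied to $b=1+(b-1)$ expresses $\s{a,b}$ through such symbols.

Let $\cW$ be the set $\bar\cS\times R^*/R^{*2}$ with the group law $(x,s)(y,t)=(x+y-\kappa(s,t),st)$. Put
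\[
\beta(a,b)=(\s{a,b},1-ab),\qquad[u]=\beta(1,1-u)=(0,u).
\]
The last symbol in (S1) equals $\kappa(u,1-ac/u)$. Hence $\beta(a,b+c)=\beta(a,b)\beta(a/u,c)$. Relations (B2)--(B4) also hold, both sides of (B4) being trivial. Taking $a=1$ in the product formula gives
\begin{equation}\label{unit}
\beta(1/t,b)=[t]^{-1}[t-b]\qquad(t\in R^*).
\end{equation}

Let $s,t$ be units and $a=t-s$. We have $1=\beta(a,0)=\beta(a,1/t)\,\beta(at/s,-1/t)$. By (B2) and \eqref{unit}, this says
\[
[t]^{-1}[s]\,[-t]^{-1}[-s]=1.
\]
For $t=1$ we obtain $[-s]=[-1][s]^{-1}$. Substituting this back shows that $[s]$ and $[t]$ commute. So $\cW$ is abelian, and we now write it additively. We have
\begin{equation}\label{gw}
[sw^2]=[s],\qquad[s]+[-s]=[1]+[-1],\qquad[s]+[t]=[s+t]+[st(s+t)].
\end{equation}
The last relation, for $s+t\in R^*$, comes from applying \eqref{unit} to both sides of $\beta(1/t,-s)=\beta(-s,1/t)$.

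\medskip\noindent\emph{Step 2: there is a homomorphism $\phi:GW(R)\to\cW$ with $\phi\s u=[u]$.}
If $k\neq\F_2$, then by \cite{RS} the group $GW(R)$ is presented by the generators $\s u$ and the three relations \eqref{gw}, and we are done.

Assume $k=\F_2$. Every form becomes diagonalizable after adding $\s1$. So it suffices to prove that $\sum[d_i]$ is an isometry invariant of the form $\mathrm{diag}(d_1,\dots,d_n)$.

We first extend $\beta$ to pairs of symmetric $n\times n$ matrices $(A,B)$ in which $A$ has entries in $\m$. As in Matsumoto's method \cite{Mat}, we compare changes in the two variables. Choose a decomposition $\omega$ of $A$ as $\sum_{i=1}^la_iv_iv_i^\top$, with $a_i\in\m$ and $v_i\in R^n$. Let $A_i$ be the partial sums, and put
\[
\beta_\omega(B)=\sum_{i=1}^l\beta\bigl(a_i,B^{A_{i-1}}(v_i)\bigr).
\]
We claim that for all $b\in R$ and $w\in R^n$,
\begin{equation}\label{right}
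\beta_\omega(B+bww^\top)=\beta_\omega(B)+\beta(A^B(w),b).
\end{equation}
This is clear for $l=0$. Assume it for $\omega$, and let $\omega'$ be obtained by appending a term $avv^\top$. Put
\[
a'=\frac a{1-aB^A(v)},\qquad b'=\frac b{1-bA^B(w)},\qquad r=w^\top(1-AB)^{-1}v.
\]
The formula for the inverse of a rank one perturbation gives
\[
(B+bww^\top)^A(v)=B^A(v)+b'r^2,\qquad(A+avv^\top)^B(w)=A^B(w)+a'r^2.
\]
Using (B1), then (B3), then (B1) together with (B2), we find
\begin{align*}
\beta_{\omega'}(B+bww^\top)&=\beta_\omega(B)+\beta(A^B(w),b)+\beta(a,B^A(v))+\beta(a',b'r^2)\\
&=\beta_{\omega'}(B)+\beta(A^B(w),b)+\beta(a'r^2,b')\\
&=\beta_{\omega'}(B)+\beta(A^B(w)+a'r^2,b).
\end{align*}
This proves \eqref{right}.

Every $B$ is a sum of terms $bww^\top$, and $\beta_\omega(0)=0$. So \eqref{right} shows that $\beta_\omega(B)$ depends only on $A$ and $B$. Call it $\beta(A,B)$. From the definition,
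\[
\beta(A+A',B)=\beta(A,B)+\beta(A',B^A),\qquad\beta(EAE^\top,B)=\beta(A,E^\top BE).
\]

For invertible symmetric matrices $S\equiv S'\pmod\m$, put $\Phi(S',S)=\beta(S-S',S^{-1})$. Since $(S^{-1})^{S-S'}=S'^{-1}$, the two formulas above give
\[
\Phi(S'',S)=\Phi(S'',S')+\Phi(S',S),\qquad\Phi(ES'E^\top,ESE^\top)=\Phi(S',S)
\]
for $E\in GL(n,R)$. An invertible diagonal matrix $D$ is congruent to $1$ modulo $\m$, and $\Phi(D,1)=\sum[d_i]$.

Let $\Gamma\subset GL(n,R)$ be the preimage of the group $O(n,\F_2)$ of orthogonal matrices. The map $\chi(E)=\Phi(EE^\top,1)$ is a homomorphism on $\Gamma$. If $D'=EDE^\top$ with $D,D'$ invertible and diagonal, then $E\in\Gamma$ and $\Phi(D',1)=\Phi(D,1)+\chi(E)$. It remains to show that $\chi=0$.

The group $O(n,\F_2)$ is generated by permutation matrices and the maps $1-vv^\top$ with $v$ of weight four. Indeed, the first column of an orthogonal matrix has odd weight. For $n>1$ it is not the all-ones vector, which the group fixes. If its weight exceeds one, choose $v$ with three ones in its support and one outside. This lowers the weight by two, and we conclude by induction.

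The kernel of $\Gamma\to O(n,\F_2)$ is generated by diagonal matrices and by the $1+ae_{ij}$ with $a\in\m$, $i\neq j$. So there are four kinds of generators to check.
\begin{itemize}
\item For a permutation matrix, $EE^\top=1$.
\item For a diagonal matrix, $\chi(E)=\sum[d_i^2]=0$.
\item For $E=1+ae_{12}$ we have $\chi(E)=\beta(A,1)$ with $A=\mat{-a^2}{-a}{-a}0$. Apply \eqref{right} to $e_{22}$ and then to $e_{11}$. As $A_{22}=0$ and $A^{e_{22}}=\mat0{-a}{-a}0$, we get $\chi(E)=0$.
\item For $E=1-vv^\top$ with $v=e_1+e_2+e_3+e_4$ we have $EE^\top=1+2vv^\top$. Thus $\chi(E)=\beta(-2,4)=\beta(-8,1)=[9]=0$.
\end{itemize}
This completes Step 2.

\medskip\noindent\emph{Step 3: conclusion.}
Diagonalizing $Q(s,(1-t)/s)$ and $Q(1,1-t)$ gives
\begin{equation}\label{pfister}
\mu\kappa(s,t)=\s s+\s t-\s{st}-\s1.
\end{equation}
Forms of virtual rank zero embed from $GW(R)$ into $W(R)$, so we may read the right side in $GW(R)$. Its image under $\phi$ is $[s]+[t]-[st]=(-\kappa(s,t),1)$. Since the $\kappa(s,t)$ generate $\bar\cS$, we get $\phi\mu(x)=(-x,1)$ for all $x\in\bar\cS$. Hence $\mu$ is injective. \qed

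\subsection{Rings for which the multiplier is $K_2$}
We prove Theorem \ref{closed}(1). We may assume that $R$ is local, and must show that the surjection $F:\cS(R)\to K_2(R)$ is injective.

Suppose $R$ has odd order. By Hensel's lemma every nondegenerate binary form represents $1$, so \eqref{pfister} vanishes. By Lemma \ref{witt}, $H$ is onto. The group $K_2(R)$ has odd order \cite[Lemma 3.2]{DS}, so $FH=2$ is bijective. Hence $F$ is bijective.

Suppose $\m$ is principal. Then $R=\cO/I$, where $\cO$ is the ring of integers of a $p$-adic field $\K$ \cite[pp.~223--224]{DS}. The third power of the fundamental ideal of $W(\K)$ is zero. So $\{s,t\}\mapsto(\s1-\s s)(\s1-\s t)$ is a homomorphism $K_2(\K)\to W(\K)$, by \cite{Mi}. By \eqref{pfister}, the map $\mu$ on $\cS(\K)$ therefore factors through $F$. Moreover $W(\cO)\to W(\K)$ is injective \cite[Ch.~IV, \S3]{MH}. Thus an element of $\cS(\cO)$ killed by $F$ is killed by $\mu$, and is zero by Lemma \ref{detect}. So $\cS(\cO)\cong K_2(\cO)$.

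The kernel of $K_2(\cO)\to K_2(R)$ is generated by the $d(a,b)$ with $a\in I$, and the corresponding $\s{a,b}$ vanish in $\cS(R)$. Hence $\cS(R)\cong K_2(R)$. Finally, the formula for $t_\p$ is the computation by Dennis and Stein of the cyclic group $K_2(\cO/\p^m)$ \cite[Thm.~4.3]{DS}. \qed

\subsection{Rings for which the multiplier exceeds $K_2$}
We prove Theorem \ref{closed}(2). Let $R=\F_2[(\Z/2\Z)^n]$, and let $a_1,\dots,a_d$ be a basis of $\m$ over $\F_2$, where $d=2^n-1$. Every element of $\m$ has square zero, and every unit has square one.

If $b\in\m$, then $\delta(a,b)=\s{a,ab^2}=0$. Every symbol has an entry in $\m$, and $\delta$ is antisymmetric. So $\delta=0$ and $\cS(R)=\bar\cS(R)$. This is a subgroup of index $2^d$ in $\cW$. The group $\cW$ is generated by the $[u]$, and is killed by $2$ by \eqref{gw}. It thus suffices to show that $\dim\cW=d+\binom d2$.

For $a\in\m$ we have $a/(1-ab)=a$, so $\beta(a,b)$ is additive in $b$ by (B1). For $a,b\in\m$, (B1) then gives
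\[
[1+a+b]=[1+a]+[1+b]+\beta(a,b),
\]
and in particular $\beta(a,a)=0$. So $\cW$ is spanned by the $[1+a_i]$ and the $\beta(a_i,a_j)$ with $i<j$.

To see that these elements are independent, define, in $R\otimes_{\F_2}R$,
\[
\sigma(a,b)=a\otimes b+b\otimes a+b^2(a\otimes a)+a^2(b\otimes b),
\]
where $a^2,b^2\in\F_2$. Relations (B2)--(B4) are immediate. If $a\in\m$, then $\sigma(a,b)$ is additive in $b$, which gives (B1). If $a$ is a unit, then $b,c\in\m$ and $a/(1-ab)=a+b$, and (B1) follows on expanding $(b+c)\otimes(b+c)$.

By Lemma \ref{BS} there is a homomorphism $f$ on $\bar\cS(R)$ with $f\s{a,b}=\sigma(a,b)-\sigma(1,ab)$. Relation (B1) gives
\[
f\kappa(u,v)=\sigma(1,1-uv)-\sigma(1,1-u)-\sigma(1,1-v).
\]
So $(x,u)\mapsto f(x)+\sigma(1,1-u)$ is a homomorphism on $\cW$ which sends $\beta$ to $\sigma$. It maps our spanning set to the linearly independent tensors
\[
1\otimes a_i+a_i\otimes1+a_i\otimes a_i,\qquad a_i\otimes a_j+a_j\otimes a_i\quad(i<j).
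\]
Hence $\cS(R)$ has rank $\binom d2=(2^n-1)(2^{n-1}-1)$. \qed

\begin{remark}
The argument used for $\cO\to\cO/I$ shows that any surjection of local rings induces a surjection on the kernels of $F$. So for $g\geq3$, the map $H_2(Sp(2g,R))\to K_2(R)$ fails to be injective whenever the local ring $R$ maps onto $\F_2[x,y,z]/(x^2,y^2,z^2)$.
\end{remark}

\end{document}
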